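\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NM}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bp}{\mathbf p}
\newcommand{\out}[1]{\lceil #1\rceil}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
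\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks

\title{Lifetime and Phase Diffusion of Lugiato-Lefever Periodic Waves under Noise, Uniformly in the Cavity Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study even, spectrally stable periodic waves of the Lugiato-Lefever equation on a cavity of $N$ periods, driven by spatially homogeneous additive noise of amplitude $\sigma$. The spectral gap closes as $N\to\infty$ and the forcing is localized neither in space nor in time, so that the existing deterministic and stochastic stability theories give no control that is uniform in $N$. We prove that, up to time $t\geq1$, the solution stays $\eps$-close to a phase modulation of the wave with probability at least $1-CNt\exp(-c\eps^2/\sigma^2)$, where $c$ and $C$ are independent of $N$. The wave thus survives on space-time regions of volume $\exp(c/\sigma^2)$, and we show that this is optimal up to the value of $c$. We also prove that the phase obeys the Edwards-Wilkinson equation on length scales up to the size of the cavity, which may be as large as $\exp(o(\sigma^{-2}))$. The proof is a renormalization argument. Reflection symmetry removes all growing terms in expectation, and Gaussian concentration controls the remainder. No maximum principle, gradient structure or invariant measure is used.
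\end{abstract}

\paragraph{Keywords:} Periodic Waves; Lugiato-Lefever Equation; Stochastic Stability; Phase Diffusion; Renormalization.

\paragraph{Subject Class:} 35B35; 35B10; 35Q60; 60H15.

\section{Introduction}

This paper concerns the Lugiato-Lefever equation (LLE) with weak additive noise,
\begin{equation}\label{e:LLE}
\de\psi=\left(-\ri\beta\psi_{xx}-(1+\ri\alpha)\psi+\ri|\psi|^2\psi+F\right)\de t+\sigma\,\rho*\de W,
\end{equation}
posed on the circle $\R/NT\Z$. The parameters $\alpha$, $\beta\neq0$ and $F$ are real. The real and imaginary parts of $W$ are independent cylindrical Wiener processes on $L^2(\R/NT\Z)$, and $\rho\in C_c^\infty(\R)$ is a fixed real, even, nonzero function. The noise is therefore white in time and homogeneous in space, and its strength per unit length does not depend on $N$.

For $\sigma=0$, equation~\eqref{e:LLE} describes the optical field in a pumped Kerr cavity~\cite{LL87}, and its $T$-periodic stationary solutions are the patterns that underlie frequency combs. A real cavity is never free of noise, which displaces the pulses and limits the coherence of the comb; see the review~\cite{MLXCE}. One would like to know how long a stable pattern survives in a long cavity, and how it moves in the meantime. We answer both questions with constants that do not depend on the number $N$ of periods.

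\subsection{Spectral Stability Assumptions}

We identify $\psi$ with $u=(\Re\psi,\Im\psi)$ and write the deterministic equation as $u_t=-\beta\mathcal Ju_{xx}+\mathcal F(u)$, where $\mathcal J$ is the rotation by $\pi/2$ and $\mathcal F$ is a cubic polynomial. The linearization at a $T$-periodic stationary solution $\phi$ is
\[
\cA=-\beta\mathcal J\partial_x^2+\mathcal F'(\phi).
\]
Its Bloch operators $\cA_\xi=\re^{-\ri\xi x}\cA\re^{\ri\xi x}$, $|\xi|\le\pi/T$, act on $L^2_{\rm per}(0,T)$.

\begin{definition}\label{D:stab}
The wave $\phi$ is \emph{diffusively spectrally stable} if
\begin{enumerate}
\item the $L^2(\R)$-spectrum of $\cA$ lies in $\{\Re\lambda<0\}\cup\{0\}$;
\item the spectrum of $\cA_\xi$ lies in $\{\Re\lambda\le-c\xi^2\}$, for some $c>0$ and all $\xi$;
\item $0$ is an algebraically simple eigenvalue of $\cA_0$, with eigenfunction $\phi'$.
\end{enumerate}
\end{definition}

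Throughout the paper, $\phi$ is smooth, \emph{even} and diffusively spectrally stable. This holds for the Turing patterns of Delcey and Haragus~\cite{DH18}, and for the even soliton-based combs of Bengel and de Rijk~\cite{BdR}.

The eigenvalue $0$ continues to an analytic branch $\lambda(\xi)$ of simple eigenvalues of $\cA_\xi$. Since $\cA$ is real and commutes with reflection, $\lambda$ is real and even, and $\lambda(\xi)=-d\xi^2+O(\xi^4)$ with $d>0$. Let $\widetilde\Phi_0$ span the kernel of $\cA_0^*$, with $\langle\widetilde\Phi_0,\phi'\rangle_{L^2(0,T)}=1$, and set
\begin{equation}\label{e:varsigma}
\varsigma^2=T\int_0^T|\rho*\widetilde\Phi_0|^2\,\de x .
\end{equation}

\subsection{Prior Stability Results}

Without noise and for fixed $N$, the wave is exponentially stable up to translation~\cite{SS}, with a rate that degenerates as $N\to\infty$. Uniform linear estimates were obtained in~\cite{HJP}. Haragus, Johnson, Perkins and de Rijk~\cite{HJPR2} then proved uniform nonlinear stability: a perturbation that is small in $L^1\cap H^2$ over the whole cavity relaxes to a phase modulation of $\phi$ at the rate $t^{-3/4}$. Localized perturbations are treated in~\cite{HJPR1,Zum}, and sums of localized and co-periodic ones in~\cite{Al25}. For wave trains in reaction-diffusion systems, bounded perturbations and large bounded modulations can be allowed~\cite{AdR}. All these arguments rest on the temporal decay of the perturbation, which is absent in~\eqref{e:LLE}.

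With noise, waves and patterns are known to persist for exponentially long times when there is a spectral gap; see Hamster and Hupkes~\cite{HH}, MacLaurin~\cite{Mac}, Adams and MacLaurin~\cite{AM}, and van den Bosch and Hupkes~\cite{vdBH1}. The constants in such results depend on the gap, which in our problem is of order $N^{-2}$. Planar fronts with unbounded transverse directions have no gap. They are tracked by a local phase in~\cite{vdBH2}, in a setting where the perturbations are spatially localized. We know of no result giving exponentially long stability of a periodic wave under homogeneous noise with constants independent of the size of the domain.

The phase of a noisy pattern is expected to behave like a fluctuating interface, and in the presence of reflection symmetry to follow the Edwards-Wilkinson equation~\cite{EW}. For convex gradient interface models this is proved using their Gibbs structure~\cite{GOS}, which is not available for the LLE. Weak universality theorems such as~\cite{HQ} do not need that structure, but they reach only scales that are a fixed power of the small parameter.

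\subsection{Goal of Paper and Technical Challenge}

Our goal is to extend the $N$-uniform theory of~\cite{HJPR2} to equation~\eqref{e:LLE}, for as long as the wave can possibly survive. As in~\cite{DSSS,HJPR2}, we write
\[
\psi(y-\gamma(y,t),t)=\phi(y)+v(y,t).
\]
The phase $\gamma$ then solves an equation of the form $\gamma_t=d\gamma_{yy}+V$, where $V$ contains the noise and the nonlinear terms. These terms do not decay, and they are not spatial derivatives. If an expansion in $\sigma$ leaves a remainder of size $\sigma^M$, then Duhamel's formula bounds its contribution to $\gamma_y$ only by $\sigma^M\min\{t^{1/2},N\}$. No finite expansion can therefore reach beyond polynomial scales.

The reason for stability is a cancellation that holds only on average. A wave of any constant wavenumber is symmetric under reflection, so that it has no mean drift, whatever the noise does to its shape. To use this we must coarse-grain. We construct effective equations for $\gamma$ at the scales $1,L,L^2,\dots$, where $L$ is a large constant. At each step the mean of the effective force vanishes on constant slopes by symmetry. Its next Taylor coefficients are absorbed into the diffusion constant, and the rest contracts. The sensitivity of the force to the noise contracts faster still, so Gaussian concentration makes deviations from the mean less likely at each step. We truncate the force where such a deviation occurs. With high probability no truncation is ever active.

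The recursion for effective forces follows the renormalization schemes of Bricmont and Kupiainen~\cite{BK91,BK13}, Kupiainen~\cite{Kup} and Duch~\cite{Duch}. Control of fluctuations by their sensitivity to the noise is used for singular stochastic equations in~\cite{LOTT}. The two points specific to our scheme are the truncation at every scale, which removes the large-field problem at the price of the unavoidable probability $\re^{-c/\sigma^2}$, and the use of a noise attached to the modulated coordinate $y$, which makes the force depend on $\gamma$ through its derivatives only.

A second difficulty is that the LLE has no smoothing, and its linear flow is unbounded on $L^\infty$. We combine the damping estimate of~\cite{HJPR1,Zum} with a Banach algebra of nondecaying functions in which distant regions are required to be smoother. The idea of matching spatial localization to frequency is familiar from quasilinear Schr\"odinger equations~\cite{MMT}.

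\subsection{Main Results}

For initial data $\psi(0)=\phi+v_0$ with $v_0\in C^{70}(\R/NT\Z)$, subtracting the stochastic convolution and applying the usual contraction argument gives a unique maximal solution in $H^{70}$. It continues as long as $\|\psi\|_{L^\infty}$ stays bounded. In Section~\ref{s:mod} we associate with this solution an adapted phase $\gamma$ with $\gamma(0)=0$.

\begin{theorem}[Uniform Stochastic Stability]\label{T:main}
There are $\eps_*,c,C>0$, depending only on $\phi$, $\rho$ and the parameters $\alpha,\beta,F$, with the following property. Let $N\in\NM$, $\sigma>0$, $t_*\geq1$, $0<\eps\le\eps_*$ and $\|v_0\|_{C^{70}}\le c\eps$. Then, with probability at least
\[
1-CNt_*\exp\left(-c\,\eps^2/\sigma^2\right),
\]
the solution of~\eqref{e:LLE} exists on $[0,t_*]$ and satisfies
\begin{equation}\label{e:main1}
\|\psi(\cdot-\gamma(\cdot,t),t)-\phi\|_{C^2}+\|\gamma_y(t)\|_{L^\infty}+\|\gamma_t(t)\|_{L^\infty}\le\eps,\qquad 0\le t\le t_*.
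\end{equation}
On the same event, for all $y,y'$ and all $t,t'\in[0,t_*]$ with $|t-t'|\le N^2$,
\begin{equation}\label{e:main2}
|\gamma(y,t)-\gamma(y',t')|\le C\eps\left(1+|y-y'|+|t-t'|^{1/2}\right)^{51/100}.
\end{equation}
\end{theorem}

Thus the wave persists as long as $Nt\le\re^{c/\sigma^2}$, with a smaller $c$. For $v_0=0$ its distortion is $O(\sigma\sqrt{\log(2Nt)})$, the size of the maximum of $Nt$ independent Gaussian variables of variance $\sigma^2$. The restriction on $Nt$ cannot be removed.

\begin{proposition}[Optimality of the Lifetime]\label{P:sharp}
For every $M>0$ there are $c,C,N_0>0$ such that, for $N\geq N_0$, $\sigma\le1$, $t_*\geq1$ and any initial datum,
\[
\PP\Big(\sup_{t\le t_*}\|\psi(t)\|_{L^\infty}\le M\Big)\le\exp\left(-cNt_*\,\re^{-C/\sigma^2}\right).
\]
\end{proposition}

Our second theorem identifies the motion of the phase. We compare $\gamma$ with the solution of the Edwards-Wilkinson equation
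\begin{equation}\label{e:EW}
\de\gamma_{\rm EW}=d\,\partial_y^2\gamma_{\rm EW}\,\de t+\varsigma\,\de B_0,\qquad \gamma_{\rm EW}(0)=0,
\end{equation}
where $B_0$ is a real cylindrical Wiener process on $L^2(\R/NT\Z)$ that is constructed from $W$.

\begin{theorem}[Phase Diffusion]\label{T:EW}
Consider a sequence of parameters $(\sigma,N,t,v_0)$ with $N\geq2$, $\|v_0\|_{C^{70}}\le\sigma$ and
\[
\sigma^2\log N\to0,\qquad t\le N^2,\qquad t/(\log N)^{100}\to\infty .
\]
Then the solution exists up to time $t$ with probability tending to one, and for every $r>0$
\[
\sup_y\PP\left(|\gamma(y,t)-\sigma\gamma_{\rm EW}(y,t)|>r\sigma t^{1/4}\right)\to0 .
\]
\end{theorem}

In particular, suppose that $\sigma^2\log N\to0$ and $(\log N)^{50}\ll\ell\ll N$. Then the finite-dimensional distributions of $\sigma^{-1}\ell^{-1/2}\gamma(\ell\,\cdot,\ell^2\cdot)$ converge to those of the solution of~\eqref{e:EW} on the line. The displacement of a pulse is asymptotically Gaussian with variance $\sigma^2\varsigma^2\sqrt{t/(2\pi d)}$. If $\varsigma\neq0$, it exceeds many periods once $t\gg\sigma^{-4}$. The pattern has then lost its long-range order, although by Theorem~\ref{T:main} it remains locally intact for an exponentially longer time.

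\begin{remark}\upshape
Evenness of $\phi$ is essential to the method. Without it the effective force contains a Kardar-Parisi-Zhang term $\gamma_y^2$, which grows under the iteration. We do not determine the optimal constant $c$, and we have not tried to lower the number $70$. The proof of Theorem~\ref{T:main} also applies for $\sigma=0$, where all exceptional events are empty; compare the discussion of nonlocalized perturbations in~\cite{Al26}.
\end{remark}

\subsection{Outline of the Paper}

Section~\ref{S:lin} contains the linear estimates. In Section~\ref{S:scheme} we define the phase, eliminate the damped modes and carry out one renormalization step. The main results are proved in Section~\ref{S:proof}. Appendix~\ref{app} proves the estimate for the damped modes.

\subsection{Notation}

By rescaling $x$, which changes $\beta$ and $\rho$, we assume from now on that $T=1$. We write $\TT_N=\R/N\Z$ and regard functions on $\TT_N$ as periodic functions on $\R$. For $z=(y,t)$ we set
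\[
|z|=|y|+|t|^{1/2},\qquad \mu_\ell(z)=(1+|z|/\ell)^{-4},\qquad \varpi(t)=(1+\max\{t,0\})^{-2}.
\]
Note that $\mu_\ell(z)\mu_\ell(z')\le\mu_\ell(z+z')$. The Fourier multiplier in $y$ with symbol $\chi$ is denoted by $\Op(\chi)$. We call an operator \emph{smoothing} if its integral kernel is smooth, and the kernel and all its derivatives decay faster than any power of $|y-y'|$. We fix an even function $\eta\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$. Constants never depend on $N$, $\sigma$, $\eps$ or the scale $\ell$.

\section{Linear Estimates}\label{S:lin}

\subsection{The Critical Mode}

Choose $\xi_0\in(0,1)$ so small that $\lambda(\xi)$ is simple and $\lambda(\xi)\le-d\xi^2/2$ for $|\xi|\le\xi_0$. Let $\Phi_\xi\neq0$ be the image of $\phi'$ under the associated spectral projection, and let $\widetilde\Phi_\xi$ be the adjoint eigenfunction with $\langle\widetilde\Phi_\xi,\Phi_\xi\rangle=1$. Take even cutoffs $\chi_0,\dots,\chi_3\in C_c^\infty((-\xi_0,\xi_0);[0,1])$ such that $\chi_0=1$ near $0$ and $\chi_{j+1}=1$ on the support of $\chi_j$. For $1$-periodic $p$ and $|\xi|\le\pi$ define
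\[
\Pi(\re^{\ri\xi y}p)=\chi_1(\xi)\langle\widetilde\Phi_\xi,p\rangle\re^{\ri\xi y},\qquad
\cE\re^{\ri\xi y}=\chi_2(\xi)\re^{\ri\xi y}\Phi_\xi ,
\]
where $\cE$ annihilates all other frequencies. Define $\Pi_0$ like $\Pi$, with $\chi_0$ in place of $\chi_1$. These operators are real and smoothing, and they commute with integer translations. They anticommute with the reflection $y\mapsto-y$, because $\phi'$ is odd. Set
\[
\Lambda=\Op(-\xi^2\mathsf d(\xi)),\qquad \mathsf d=-\chi_3\lambda/\xi^2+(1-\chi_3)d,\qquad \cA_*=\cA-\cE\Pi_0 .
\]
Evaluating on Bloch waves, we find
\begin{equation}\label{e:ident}
\Pi\cA=\Lambda\Pi,\qquad \cA\cE=\cE\Lambda,\qquad \Pi_0(1-\cE\Pi)=0,\qquad \cE-\phi'\Op(\chi_2)=\cE_1\partial_y,
\end{equation}
with a smoothing operator $\cE_1$.

We call $\Lambda'=a_1\Lambda+a_2\partial_y^2$ \emph{admissible} if $|a_1-1|\le1/4$ and $|a_2|\le d/8$. Its symbol is then at most $-d\xi^2/4$. Let $k_t$ be the kernel of $\re^{t\Lambda'}$. For $t\geq1$ the functions $t^{1/2}k_t(t^{1/2}\cdot)$ are bounded in the Schwartz class. For $t\le1$, the kernel $k_t$ is a Gaussian plus its convolution with a function from a bounded set of the Schwartz class. Together with the spectral gap on $\TT_N$ this gives
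\begin{equation}\label{e:gap}
\|\partial_y\re^{t\Lambda'}\|_{L^\infty(\TT_N)\to L^\infty(\TT_N)}\le Ct^{-1/2}\re^{-ct/N^2}.
\end{equation}

\subsection{The Damped Modes}

For $y_0\in\R$ let $\cY^{k,r}_{y_0}$ be the space of functions
\[
G=\sum_{j=0}^r(y-y_0)^jG_j,\qquad G_j\in H^{k+j}(\R),
\]
normed by the infimum of $\sum_j\|G_j\|_{H^{k+j}}$ over all such representations. For $r\geq1$ we have
\begin{equation}\label{e:embed}
\max_{j\le k-1}|\partial_y^jG(y_0)|\le C\|G\|_{\cY^{k,r}_{y_0}}\le C\sup_y\ (1+|y-y_0|)^{1-r}\max_{j\le k+r}|\partial_y^jG(y)| .
\end{equation}
The first inequality is Sobolev's. For the second, take $y_0=0$, $G_0=G/(1+y^{2r})$ and $G_r=y^rG_0$. We set
\[
\|G\|_{\cX}=\sup_{y_0}\|G\|_{\cY^{60,1}_{y_0}},\qquad\text{so that}\qquad C_b^{61}\subset\cX\subset C_b^{59}.
\]
The space $\cX$ is a Banach algebra. Indeed, $1+\partial_y$ is an isomorphism from $\cY^{k+1,1}_{y_0}$ to $\cY^{k,1}_{y_0}$, so the norm of $\cY^{60,1}_{y_0}$ is equivalent to $\sum_{j\le60}\|\partial_y^j\cdot\|_{\cY^{0,1}_{y_0}}$. The space $\cY^{0,1}_{y_0}$ is a module over $W^{1,\infty}$, and in each term of the Leibniz formula one factor carries at most $30$ derivatives and hence lies in $W^{1,\infty}$.

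Given a phase $\gamma$, define
\[
\mathcal D=(1-\gamma_y)^{-1}\partial_y,\qquad \cQ(\gamma)=-\beta\mathcal J(\mathcal D^2-\partial_y^2)-\gamma_t\mathcal D .
\]

\begin{proposition}\label{P:lin}
There are $\eps_1,c,C>0$ with the following property. Suppose that $|\partial_t^i\partial_y^j\gamma|\le\eps_1$ for $i\le1$, $j\le70$ and $(i,j)\neq(0,0)$. Then the evolution operator $\mathcal S(t,t')$ of $\cA_*+\cQ(\gamma)$ satisfies
\[
\|\mathcal S(t,t')\|_{\cY^{k,r}_{y_0}\to\cY^{k,r}_{y_0}}\le C\re^{-c(t-t')},\qquad t\geq t',
\]
for $4\le k\le60$, $0\le r\le5$ and $y_0\in\R$. In particular the same bound holds on $\cX$.
\end{proposition}

The proof is given in Appendix~\ref{app}.

\section{Nonlinear Iteration Scheme}\label{S:scheme}

\subsection{The Inverse-Modulated Perturbation}\label{s:mod}

Put $X(y,t)=y-\gamma(y,t)$ and
\[
v(y,t)=u(X(y,t),t)-\phi(y),\qquad \theta=\Pi(v+\phi'\gamma).
\]
We define the phase by
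\begin{equation}\label{e:defgamma}
\gamma=0\quad\text{for }t\le0,\qquad \gamma_t=(1+\Lambda)\theta-\gamma\quad\text{for }t>0 .
\end{equation}
This is an ordinary differential equation in the space of $N$-periodic trigonometric polynomials with frequencies in the support of $\chi_1$. Its right-hand side is locally Lipschitz and grows at most linearly. So $\gamma$ exists as long as $u$ does, is adapted, and is $C^1$ in time for $t>0$. Relaxation rules of this kind are used to track fronts in~\cite{Sta}.

While $\|\gamma_y\|_{L^\infty}<1/2$, the map $G\mapsto\sqrt{X_y}\,G\circ X$ is unitary on $L^2(\TT_N)$. We apply this predictable family of unitary maps to $\de W$. Once the bound has failed, or $u$ has ceased to exist, we apply the identity instead. By L\'evy's theorem the result is the differential of a cylindrical Wiener process $B$, which we extend to negative times by an independent copy. Before the switch we have $(\rho*\de W)\circ X=\cM(\gamma)\de B$, where
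\[
\cM(\gamma)G(y)=\int_\R\rho\big(X(y)-X(y')\big)\sqrt{X_y(y')}\,G(y')\,\de y'.
\]
This operator does not change when a constant is added to $\gamma$. Since $\gamma$ has finite variation in time, the chain rule has no It\^o correction, and
\begin{equation}\label{e:U}
\de(v+\phi'\gamma)=\big(\cA(v+\phi'\gamma)+\cN\big)\de t+\sigma\cM(\gamma)\de B,
\end{equation}
where
\[
\cN=\cQ(\gamma)v+\big[\cQ(\gamma)\phi+\gamma_t\phi'-\cA(\gamma\phi')\big]+\big[\mathcal F(\phi+v)-\mathcal F(\phi)-\mathcal F'(\phi)v\big].
\]
Because $\cA(\gamma\phi')=-\beta\mathcal J(2\gamma_y\phi''+\gamma_{yy}\phi')$, the first bracket is a smooth function of $(y,\gamma_y,\gamma_{yy},\gamma_t)$ that vanishes to second order in the last three variables.

The damped variables are $w=(1-\cE\Pi)(v+\phi'\gamma)$ and $g=\theta-\gamma$. Write $\mathbf A=\mathrm{diag}(\cA_*,-1)$ and $\mathbf B=(1-\cE\Pi,\Pi)$. From~\eqref{e:ident}--\eqref{e:U} we obtain
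\begin{equation}\label{e:system}
\begin{gathered}
(\partial_t-\Lambda)\gamma=(1+\Lambda)g,\qquad v=w+\cE g+\cE_1\gamma_y,\\
\de(w,g)=\big(\mathbf A(w,g)+\mathbf B\cN\big)\de t+\sigma\mathbf B\cM(\gamma)\de B .
\end{gathered}
\end{equation}

We encode the noise by the continuous stationary Gaussian field
\[
Z=(1+\partial_t)^{-1}(1-\partial_y^2)^{-1}\dot B=\kappa*\dot B,\qquad \kappa(y,t)=\tfrac12\re^{-|y|-t}1_{t>0}.
\]
For a function $G$ of $Z$ and $h\in L^2(\TT_N\times\R)$ we write $\Delta_hG=G(Z+\kappa*h)-G(Z)$. We use two standard facts~\cite{Bog}: if $G$ is real and measurable and $|\Delta_hG|\le s\|h\|_{L^2}$ for all $h$, then
\begin{equation}\label{e:conc}
\mathrm{Var}\,G\le s^2,\qquad \PP(G>\EE G+r)\le\re^{-r^2/(2s^2)}\quad(r>0).
\end{equation}
Applied to the supremum of $|Z|$ over a unit square, whose mean is bounded uniformly in $N$, this gives
\begin{equation}\label{e:Zbound}
\PP\Big(\sup_{\TT_N\times[-t_*,t_*]}|Z|>r\Big)\le CNt_*\re^{-cr^2}.
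\end{equation}

Finally we remove the time derivative from the noise. Let $\zeta=\sigma Z$, $\cM'=\cM(\gamma)(1-\partial_y^2)$ and $\bp=(p_1,p_2)=(w,g)-\mathbf B\cM'\zeta$. It\^o's product rule turns the last equation in~\eqref{e:system} into the pathwise equation
\begin{equation}\label{e:fast}
\begin{gathered}
\partial_t\bp=\mathrm{diag}(\cA_*+\cQ(\gamma),-1)\,\bp+\mathbf F(\bp,\gamma,\zeta),\\
\mathbf F=\mathbf B\cN-(\cQ(\gamma)p_1,0)+\big((\mathbf A+1)\mathbf B\cM'-\mathbf B\,\partial_t\cM'\big)\zeta ,
\end{gathered}
\end{equation}
in which $v=p_1+\cE p_2+\cM'\zeta+\cE_1\gamma_y$.

\subsection{Effective Forces}

In the rest of this section $\gamma$ denotes an arbitrary function on $\R^2$, taken modulo constants, unless stated otherwise. It need be neither periodic nor adapted. At scale $\ell\geq1$ we measure phases and forces by
\begin{align*}
[\gamma]_\ell(z)&=\eps^{-1}\max\big\{\ell^{2i+j-3/5}|\partial_t^i\partial_y^j\gamma(z)|:\ i\le2,\ j\le70,\ (i,j)\ne(0,0)\big\},\\
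\out{G}_\ell(z)&=\eps^{-1}\max\big\{\ell^{2i+j+7/5}|\partial_t^i\partial_y^jG(z)|:\ i\le1,\ j\le72\big\}.
\end{align*}
At the bottom scale $\ell=1$ we omit the highest value of $i$ in both definitions. Derivatives are weak and suprema are essential. We put
\[
\|\gamma\|_\ell=\sup_z[\gamma]_\ell(z),\qquad \|\gamma\|_{\ell,z}=\sup_{z'}\mu_\ell(z-z')[\gamma]_\ell(z'),\qquad |h|_{\ell,z}=\|\mu_\ell(z-\cdot)h\|_{L^2(\R^2)},
\]
and let $\cB_\ell=\{\|\gamma\|_\ell<1\}$. Elements of $\cB_\ell$ oscillate by about $\eps\ell^{3/5}$ at scale $\ell$, slightly more than the expected $\sigma\ell^{1/2}$. The properties of $\mu_\ell$ give
\begin{equation}\label{e:weights}
\mu_\ell(z-z')\|\gamma\|_{\ell,z'}\le\|\gamma\|_{\ell,z},\qquad \mu_\ell(z-z')|h|_{\ell,z'}\le|h|_{\ell,z}.
\end{equation}
For $\ell\le N$ we also have $|h|_{\ell,z}\le C\|h\|_{L^2(\TT_N\times\R)}$.

\begin{definition}\label{D:force}
A \emph{$(\delta,s)$-force at scale $\ell$} assigns to each $\gamma\in\cB_\ell$ and each realization $Z$ a function $V(\gamma)=V(\gamma;Z)$ on $\R^2$, is $C^4$ in $\gamma$, and has the following properties.\footnote{All forces constructed below are continuous under locally uniform convergence of $Z$, uniformly in $\gamma$. This is inherited from one scale to the next, and it ensures that the suprema we take are measurable.}
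\begin{itemize}
\item[(F1)] $\out{V(\gamma)}_\ell\le\delta$, and for $1\le k\le4$
\[
\out{D^kV(\gamma)[\varphi_1,\dots,\varphi_k]}_\ell(z)\le\delta\|\varphi_1\|_{\ell,z}\|\varphi_2\|_\ell\cdots\|\varphi_k\|_\ell .
\]
\item[(F2)] $\out{\Delta_hV(\gamma)}_\ell(z)\le s|h|_{\ell,z}$ and $\out{\Delta_hDV(\gamma)\varphi}_\ell(z)\le s|h|_{\ell,z}\|\varphi\|_\ell$.
\item[(F3)] $V(\gamma)$ at time $t$ depends only on the values of $\gamma$ up to time $t$.
\item[(F4)] $V$ commutes with simultaneous translations of $\gamma$ and $Z$ by $\Z\times\R$. Replacing $\gamma(y,t)$ by $-\gamma(-y,t)$ and $Z(y,t)$ by $Z(-y,t)$ replaces $V(y,t)$ by $-V(-y,t)$.
\end{itemize}
\end{definition}

A phase given only for $t\le\tau$ is extended by $\gamma(y,\tau)+(t-\tau)\eta((t-\tau)/\ell^2)\gamma_t(y,\tau)$, and at the bottom scale by $\gamma(y,\tau)$. The extension is controlled by the values of $[\gamma]_\ell$ at time $\tau$. We fix $c_0\in(0,1/2)$ such that it lies in $\cB_\ell$ whenever $[\gamma]_\ell\le c_0$ for $t\le\tau$. By (F3), $V(\gamma)$ is then well defined for $t\le\tau$.

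\subsection{Elimination of the Damped Modes}

Let $0<\eps\le\delta_*$, where $\delta_*$ is small. From now on $\zeta$ denotes $\sigma Z$ with each component truncated to $[-\delta_*\eps,\delta_*\eps]$.

\begin{proposition}\label{P:bottom}
There is $C_0$ such that, for all sufficiently small $\delta_*$, there is a $(\delta_0,s_0)$-force $V_0$ at scale $1$, with $\delta_0=C_0\delta_*$ and $s_0=C_0\sigma/\eps$, that has the following properties.
\begin{enumerate}
\item Let $\gamma$ be the phase~\eqref{e:defgamma} of a solution with $\|v_0\|_{C^{70}}\le\delta_*\eps$. Suppose that $\sigma|Z|\le\delta_*\eps$ and $[\gamma]_1\le c_0$ for $0\le t\le\tau$. Then, for $t\le\tau$,
\[
(\partial_t-\Lambda)\gamma=V_0(\gamma)+f_0,\qquad \out{f_0}_1\le\delta_0\varpi(t),
\]
and $\|v(t)\|_{C^2}\le C_0\eps(\delta_*+\sup_{t'\le\tau}[\gamma]_1)$ for $0\le t\le\tau$.
\item We have $V_0(0)=(1+\Lambda)\Pi\big(\rho*(1-\partial_y^2)\zeta\big)+E_{-1}$, where $|E_{-1}|\le C\eps^2$ and $|\Delta_hE_{-1}(z)|\le C\eps\sigma|h|_{1,z}$.
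\end{enumerate}
\end{proposition}

\begin{proof}
We regard~\eqref{e:fast} as an equation for $\bp$, with given $\gamma\in\cB_1$ and given continuous $\zeta$ with components bounded by $\delta_*\eps$. The map $\mathbf F$ is a polynomial in $\bp$. Wherever a derivative falls on $\bp$ in $\mathbf F$, it is preceded or followed by a smoothing operator. Except for a term linear in $\zeta$, all terms of $\mathbf F$ are at least quadratic in $\bp$, $\zeta$ and the derivatives of $\gamma$. Since $\cX$ is an algebra, $\|\mathbf F(0,\gamma,\zeta)\|_\cX\le C\delta_*\eps$, and $\mathbf F$ has Lipschitz constant $C\eps$ on the ball of radius $\eps$ in $\cX$. By Proposition~\ref{P:lin}, Duhamel's formula from time $-\infty$ is a contraction on this ball in $L^\infty(\R;\cX)$. Its fixed point $\bp[\gamma,\zeta]$ has norm at most $C\delta_*\eps$. We define
\[
V_0(\gamma)=(1+\Lambda)\Op(\chi_2)\big(p_2[\gamma,\zeta]+\Pi\cM'\zeta\big).
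\]
Properties (F3) and (F4) follow from the uniqueness of the fixed point. Here we use that $\phi$ and $\rho$ are even.

To estimate derivatives, consider a bounded solution $\mathbf q$ of the linearization of~\eqref{e:fast} in $\bp$, with a source $\mathbf G$. The operator $D_\bp\mathbf F$ is built from smoothing operators and multiplications by functions in $C_b^{59}$. It has norm $O(\eps)$ on $\cY^{k,5}_{y_0}$ for $4\le k\le52$. A Neumann series, Proposition~\ref{P:lin} and~\eqref{e:embed} therefore give
\begin{equation}\label{e:linfast}
\max_{j\le k-1}|\partial_y^j\mathbf q(z)|\le C\sup_{z'}\mu_1(z-z')\max_{j\le k+5}|\partial_y^j\mathbf G(z')| .
\end{equation}

Each derivative of $\bp[\gamma,\zeta]$ with respect to $(\gamma,\zeta)$ solves such an equation. Its source is multilinear in the directions of differentiation and in derivatives of lower order, on which at most two further $y$-derivatives act. So each order costs eight $y$-derivatives. Starting from $C_b^{59}$, we can differentiate five times. The same estimate, applied to the Taylor remainders, shows that the first four derivatives are continuous Fr\'echet derivatives into $C_b^0$. In every term of the source, the first direction enters exactly one factor. By~\eqref{e:linfast} and~\eqref{e:weights} we may therefore measure that direction with the weight $\mu_1$ and all others in the supremum norm.

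The source of the first derivative in $\gamma$ carries a factor $O(\eps)$, because $\mathbf F$ has no term linear in $\gamma$. Taking into account the factors $\eps^{-1}$ in the norms, the first derivative of $V_0$ has size $C\eps$ in the sense of (F1), and the $k$-th has size $C\eps^{k-1}$ for $k\geq2$. The operator $(1+\Lambda)\Op(\chi_2)$ supplies the $72$ spatial derivatives. This proves (F1). Since $|\Delta_h\zeta(z)|\le\sigma|\kappa*h(z)|\le C\sigma|h|_{1,z}$, the bounds on derivatives with one direction in $\zeta$ give (F2).

In the situation of (1), the truncation is inactive on $[0,\tau]$, and the variable $\bp$ of the actual solution solves~\eqref{e:fast} there, with $\|\bp(0)\|_\cX\le C\delta_*\eps$. Duhamel's formula from time $0$ and a continuity argument give $\|\bp\|_\cX\le C\delta_*\eps$, and hence the bound on $v$. The contraction estimate with an exponential weight gives $\|\bp(t)-\bp[\gamma,\zeta](t)\|_\cX\le C\delta_*\eps\,\re^{-ct}$. By~\eqref{e:system} this bounds $f_0$ for $t>0$. For $t\le0$ we have $f_0=-V_0(0)$.

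For $\gamma=0$, the second component of~\eqref{e:fast} reads $(1+\partial_t)p_2=\Pi\cN$, where $\cN$ is at least quadratic in $v=O(\eps)$. This proves (2).
\end{proof}

\subsection{The Renormalization Step}

Let $L$ be large, let $\Lambda'$ be admissible, and let $V$ be a $(\delta,s)$-force at scale $\ell$. In this subsection $C$ and $c$ do not depend on $L$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $\Gamma$ and $K$ be the space-time convolutions with
\[
\Gamma(y,t)=1_{t>0}\Big(1-\chi\Big(\frac t{L^2\ell^2}\Big)\Big)k_t(y),\qquad K(y,t)=\frac1{L^2\ell^2}\,\chi'\Big(\frac t{L^2\ell^2}\Big)k_t(y),
\]
where $k_t$ is the kernel of $\re^{t\Lambda'}$. Then
\begin{equation}\label{e:GK}
(\partial_t-\Lambda')\Gamma=\Gamma(\partial_t-\Lambda')=1-K .
\end{equation}
The field $K\gamma$ will be the phase at scale $L\ell$.

By (F1), $DV(0)$ extends to polynomials of parabolic degree two. We define random coefficients at $z=(y,t)$ by
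\[
\mathsf b_0(p,z)=V(p\,y')(z),\qquad \mathsf b_1(z)=DV(0)\big[\tfrac12(y'-y)^2\big](z),\qquad \mathsf b_2(z)=DV(0)[t'](z),
\]
where $(y',t')$ are the variables of the phase. By (F4) their expectations are independent of $t$ and $1$-periodic in $y$. Moreover,
\begin{equation}\label{e:odd}
\EE\,\mathsf b_0(p,\cdot)\ \text{is odd in $y$, for every $p$,}
\end{equation}
because $p\,y'$ is invariant under the reflection in (F4). Let $b_1$ and $b_2$ be the averages of $\EE\mathsf b_1$ and $\EE\mathsf b_2$ over a period, so that $|b_1|+|b_2|\le C\delta$. Set
\[
V^\flat(\gamma)=V(\gamma)-b_1\gamma_{yy}-b_2\gamma_t,\qquad \Lambda_+=\frac{\Lambda'+b_1\partial_y^2}{1-b_2}.
\]
For $\gamma\in\cB_{L\ell}$ we define $\Psi(\gamma)\in\cB_\ell$ and $V^\sharp(\gamma)$ by
\begin{equation}\label{e:Psi}
\Psi(\gamma)=\gamma+\Gamma V(\Psi(\gamma)),\qquad V^\sharp(\gamma)=\frac{KV^\flat(\Psi(\gamma))}{1-b_2}.
\end{equation}
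If $(\partial_t-\Lambda')\gamma=V(\gamma)$, then formally $\gamma=\Psi(K\gamma)$ and $(\partial_t-\Lambda_+)K\gamma=V^\sharp(K\gamma)$. The next proposition is the core of the paper.

\begin{proposition}\label{P:RG}
There is $C_1\geq1$ such that, for every sufficiently large $L$, the following holds with some $c_L>0$. Suppose that $L\ell\le N$, $\delta\le c_L$ and $s\le c_L\delta$. Then~\eqref{e:Psi} defines $\Psi$ uniquely, and there is a
\[
\big(L^{-9/100}\delta,\ C_1L^{-1/10}s\big)\text{-force } V_+\text{ at scale }L\ell .
\]
For each $t_*\geq1$ there is an event of probability at least $1-CNt_*\re^{-c\delta^2/s^2}$ on which, for $|t|\le t_*$ and all $\gamma\in\cB_{L\ell}$,
\begin{equation}\label{e:good}
V_+(\gamma)=V^\sharp(\gamma),\qquad \out{K(1_{t\le0}V(0))}_{L\ell}\le L^{-19/200}\delta .
\end{equation}
\end{proposition}

\begin{proof}
We rescale $y$, $t$ and $\gamma$, and rescale $h$ unitarily, so that $\ell=\eps=1$. The period in (F4) becomes at most $1$, and the kernel bounds of Section~\ref{S:lin} remain uniform. It will not matter whether the norms at scale $1$ contain the highest time derivative. Put $\bar K(z)=L^{-3}(1+|z|/L)^{-10^4}$. Then
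\begin{equation}\label{e:kernels}
\begin{gathered}
[\gamma]_1\le L^{-2/5}[\gamma]_L,\qquad \out{KG}_L\le CL^{7/5}\,\bar K*|G|,\\
\|\Gamma G\|_{1,z}\le L^C\sup_{z'}\mu_1(z-z')\out G_1(z').
\end{gathered}
\end{equation}
For the time derivatives in the last bound we use $\partial_t\Gamma G=\Gamma\Lambda'G+G-KG$.

\medskip\noindent\emph{Step 1: Deterministic bounds.}
For $\|\gamma\|_1\le L^{-2/5}$ and $c_L$ small, the first equation in~\eqref{e:Psi} is a contraction, and $\Psi$ is $C^4$. Differentiate this equation in $\gamma$, or apply $\Delta_h$ to it or to its first derivative. The unknown reappears on the right with a factor $L^C\delta\le1/2$ in the norm $\|\cdot\|_{1,z}$, by~\eqref{e:kernels} and~\eqref{e:weights}. It follows that $\Psi(\gamma)-\gamma$ obeys the bounds (F1) and (F2) at scale $1$, with $\|\cdot\|_{1,z}$ on the left and constants $(L^C\delta,L^Cs)$. The chain rule now gives, at every point $z$,
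\begin{align}
V^\flat(\Psi(\gamma))&=V^\flat(\gamma)+O(L^C\delta^2),\label{e:chain0}\\
D^k(V^\flat\circ\Psi)[\varphi_1,\dots,\varphi_k]&=D^kV^\flat(\Psi)[\varphi_1,\dots,\varphi_k]+O\Big(L^C\delta^2\|\varphi_1\|_{1,z}\prod_{i\geq2}\|\varphi_i\|_1\Big).\label{e:chaink}
\end{align}
Set $\delta'=L^{-19/200}\delta$. For $k=4$ and directions in $\cB_L$, we obtain from~\eqref{e:kernels}
\begin{equation}\label{e:D4}
\out{D^4V^\sharp}_L\le CL^{7/5-8/5}\delta+L^C\delta^2\le\delta'.
\end{equation}

\medskip\noindent\emph{Step 2: Sensitivity to the noise.}
Let $G$ be $V^\flat(\Psi(\gamma))$ or its derivative in a direction from $\cB_L$. By (F1), (F2) and Step 1,
\[
|\Delta_hG(z)|\le(Cs+L^C\delta s)|h|_{1,z}\le Cs|h|_{1,z}.
\]
The function $\mu_1^2$ is integrable on $\R^2$, and $\bar K*\mu_1^2\le CL^{-3}\mu_L^2$. The Cauchy-Schwarz inequality thus gives $\bar K*|h|_{1,\cdot}(z)\le CL^{-3/2}|h|_{L,z}$. Hence
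\begin{equation}\label{e:sens}
\out{\Delta_hKG}_L(z)\le CL^{7/5-3/2}s|h|_{L,z}=CL^{-1/10}s|h|_{L,z}.
\end{equation}
The same holds for $G=1_{t\le t_0}V(0)$, for any $t_0$. For $r\in\{1,3\}$ define
\[
S_r(z)=\sup_{|z'-z|\le rL}\Big(\sup_{\gamma\in\cB_L}\out{V^\sharp(\gamma)}_L(z')+\sup_{t_0\in\R}\out{K(1_{t\le t_0}V(0))}_L(z')\Big).
\]
Then $|\Delta_hS_r(z)|\le CL^{-1/10}s|h|_{L,z}$.

\medskip\noindent\emph{Step 3: The mean of $S_r$.}
Fix $\gamma\in\cB_L$ and a point $z$, and use coordinates $z'=(y',t')$ centered at $z$. Put $p=\gamma_y(z)$ and $\varphi=\gamma-\gamma(z)-py'$. The bounds that define $\cB_L$ give $|p|\le L^{-2/5}$, $|\varphi|\le CL^{-7/5}|z'|^2$, and
\[
[\varphi]_1\le CL^{-7/5}(1+|z'|),\qquad \big[\varphi-\tfrac12\gamma_{yy}(z)y'^2-\gamma_t(z)t'\big]_1\le CL^{-12/5}(1+|z'|)^2 .
\]
The function $\varphi^R=\eta(y'/R)\eta(t'/R^2)\varphi$, with $1\le R\le L^{1/2}$, satisfies $\|\varphi^R\|_1\le CL^{-7/5}R$ and $\|\varphi-\varphi^R\|_{1,z}\le CL^{-7/5}R^{-3}$. We use (F1) with $k=1$ to replace $\varphi$ by $\varphi^R$, and with $k=2$ to linearize. This yields
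\[
\big|V(\gamma)-V(py')-DV(0)\varphi\big|(z)\le C\delta L^{-7/5}\big(R^{-3}+L^{-2/5}R\big).
\]
With $R=L^{1/10}$ we conclude that, for every realization of the noise,
\begin{equation}\label{e:taylor}
V^\flat(\gamma)=\mathsf b_0(\gamma_y,\cdot)+(\mathsf b_1-b_1)\gamma_{yy}+(\mathsf b_2-b_2)\gamma_t+O(\delta L^{-17/10}).
\end{equation}

We next replace the three coefficients by their expectations. For fixed $p$, the variable $\mathsf b_0(p,z)$ has standard deviation at most $Cs$, by (F2) and~\eqref{e:conc}. It is also $\delta$-Lipschitz in $p$. Using a grid of mesh $a\in(0,1)$ in $p$, we find
\[
\EE\sup_{|p|<1}|\mathsf b_0(p,z)-\EE\mathsf b_0(p,z)|\le C(s/a+\delta a).
\]
For $\varphi=y'^2/2$ or $\varphi=t'$, any $R\geq1$ and $a\le c/R$, the difference quotient $a^{-1}(V(a\varphi^R)-V(0))(z)$ approximates $DV(0)\varphi$ at $z$ within $C\delta(R^{-3}+aR^2)$. Its standard deviation is at most $Cs/a$. Choose $R$ large, then $a$ small, and then $c_L$ small. In this way the mean absolute deviations of all three coefficients become smaller than $\delta L^{-2}$.

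The expectations $\EE\mathsf b_0(p,\cdot)$, $\EE\mathsf b_1-b_1$ and $\EE\mathsf b_2-b_2$ are periodic in $y$ with mean zero, the first one by~\eqref{e:odd}. They have periodic primitives of all orders, of size $O(\delta)$. The same holds for the first two $p$-derivatives of $\EE\mathsf b_0$. In the convolution with $K$, or with one of its derivatives, we integrate by parts in $y$, twice for $\EE\mathsf b_0(\gamma_y,\cdot)$ and once for each of the other two terms. Each derivative falls on the kernel or on a derivative of $\gamma$, and gains a factor $L^{-1}$. These three terms therefore contribute at most $C\delta L^{7/5-2}$ to $\out{V^\sharp}_L$, uniformly in $\gamma$.

The second term in $S_r$ involves only $V(0)=\mathsf b_0(0,\cdot)$. It is estimated in the same way, since the integrations by parts are in $y$ alone. Combining these bounds with~\eqref{e:chain0}, \eqref{e:taylor} and~\eqref{e:kernels}, we obtain
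\[
\EE S_r(z)\le CL^{7/5-17/10}\delta+L^C\delta^2\le\delta'/4 .
\]
By Step 2 and~\eqref{e:conc}, which applies because $L\ell\le N$,
\begin{equation}\label{e:prob}
\PP\big(S_3(z)>\delta'/2\big)\le\re^{-c\delta^2/s^2}.
\end{equation}

\medskip\noindent\emph{Step 4: Truncation.}
Let $\Theta_0\colon[0,\infty)\to[0,1]$ be a Lipschitz function that equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Let $\omega$ be a smooth even probability density supported in $\{|z|\le1\}$, and put $\omega_L(y,t)=L^{-3}\omega(y/L,t/L^2)$. We define
\[
V_+(\gamma)=\Theta\,V^\sharp(\gamma),\qquad \Theta=\omega_L*\Theta_0(S_1/\delta').
\]
The factor $\Theta$ does not depend on $\gamma$. Properties (F3) and (F4) are inherited from $V$. If $S_3(z)\le\delta'/2$, then $\Theta=1$ within distance $L$ of $z$. Covering $\TT_N\times[-t_*,t_*]$, in the original units, by at most $CNt_*$ such balls and using~\eqref{e:prob}, we obtain~\eqref{e:good}.

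Suppose that $S_1(z')\le\delta'$ and $|z-z'|\le L$. Then $\out{V^\sharp}_L(z)\le\delta'$ on $\cB_L$, and by~\eqref{e:D4} the fourth derivative obeys the same bound. The cubic Taylor polynomial of $V^\sharp$ at $\gamma=0$ is thus bounded by $2\delta'$ on $\cB_L$. So its coefficients are $O(\delta')$, and by Taylor's formula
\begin{equation}\label{e:interp}
\out{D^kV^\sharp(\gamma)}_L(z)\le C\delta',\qquad 0\le k\le4,
\end{equation}
for $\gamma$ and all directions in $\cB_L$. It follows that $D^kV_+$ is bounded by $C\delta'$ for all $z$ and all realizations of the noise.

Let $G$ be one of the normalized derivatives at $z$ of $V^\sharp(\gamma)$ or $DV^\sharp(\gamma)\varphi$. By~\eqref{e:interp}, $|G|\le C\delta'$ whenever $\Theta_0(S_1(z')/\delta')\neq0$. Hence
\[
\big|\Delta_h\big(\Theta_0(S_1(z')/\delta')\,G\big)\big|\le|\Delta_hG|+C|\Delta_hS_1(z')| .
\]
Together with Step 2 this proves (F2) for $V_+$.

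\medskip\noindent\emph{Step 5: Locality.}
It remains to insert the weight in (F1). Let $\|\varphi_1\|_{L,z}\le1$ and $\varphi_2,\dots,\varphi_k\in\cB_L$. Put $R=L^{1/2000}$. Let $\varphi_{\rm n}$ be the product of $\varphi_1-\varphi_1(z)$ with $\eta(y'/(RL))\eta(t'/(RL)^2)$, in coordinates centered at $z$, and let $\varphi_{\rm f}=\varphi_1-\varphi_{\rm n}$. Then $\|\varphi_{\rm n}\|_L+\|\varphi_{\rm f}\|_{L,z}\le CR^6$. By Step 4, $\varphi_{\rm n}$ contributes at most $CR^6\delta'$ to $\out{D^kV_+}_L(z)$.

The function $\varphi_{\rm f}$ is constant within distance $RL$ of $z$. Consequently $\|\varphi_{\rm f}\|_{1,z'}\le CR^6L^{-4}$ for $|z'-z|\le RL/2$, while $\|\varphi_{\rm f}\|_{1,z'}\le CR^6/\mu_L(z-z')$ for all $z'$. The integral of $\bar K/\mu_L$ over $\{|z'|\geq RL/2\}$ is at most $CL^{-4}$. By~\eqref{e:chaink} and~\eqref{e:kernels}, $\varphi_{\rm f}$ contributes at most $CR^6L^{7/5-4}\delta+L^C\delta^2$. The sum of the two contributions is at most $CL^{-92/1000}\delta$, which is less than $L^{-9/100}\delta$ for large $L$.
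\end{proof}

The forces are stationary in time, whereas the solution starts at $t=0$. The discrepancy is an initial layer, and the next lemma shows that it contracts as well.

\begin{lemma}\label{L:layer}
In the setting of Proposition~\ref{P:RG}, let $\gamma$ be $N$-periodic and vanish for $t\le0$, and put $\gamma_+=K\gamma$. Let $\tau\le t_*$. Suppose that, for $t\le\tau$, we have $[\gamma]_\ell\le c_0$, $[\gamma_+]_{L\ell}\le c_0$ and
\[
(\partial_t-\Lambda')\gamma=V(\gamma)+f,\qquad \out f_\ell\le\delta\,\varpi(t/\ell^2).
\]
If $L$ is large, $c_L$ is small and~\eqref{e:good} holds, then, for $t\le\tau$,
\[
(\partial_t-\Lambda_+)\gamma_+=V_+(\gamma_+)+f_+,\qquad \out{f_+}_{L\ell}\le L^{-9/100}\delta\,\varpi\big(t/(L\ell)^2\big).
\]
\end{lemma}

\begin{proof}
We rescale as before. For $t\le0$ we have $f_+=-V_+(0)$, and the bound follows from (F1). Similarly, $f=-V(0)$ for $t\le0$. By~\eqref{e:GK},
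\begin{equation}\label{e:decomp}
\gamma=\gamma_++\Gamma(V(\gamma)+f),\qquad (\partial_t-\Lambda_+)\gamma_+=\frac{K(V^\flat(\gamma)+f)}{1-b_2}.
\end{equation}
Subtract~\eqref{e:Psi} from the first identity. Since $\mu_1(z-z')\varpi(t')\le C\varpi(t)$, the contraction estimate, applied to the extensions beyond $\tau$, gives $[\gamma-\Psi(\gamma_+)]_1\le L^C\delta\varpi(t)$ for $t\le\tau$. For $0\le t\le\tau$, the second identity and~\eqref{e:good} give
\[
(1-b_2)f_+=K\big(V^\flat(\gamma)-V^\flat(\Psi(\gamma_+))\big)+K(1_{t>0}f)-K(1_{t\le0}V(0)).
\]
The kernel $K$ is supported in $L^2\le t\le2L^2$, and $\varpi$ is integrable on $(0,\infty)$. In the norm $\out{\cdot}_L$, the three terms are therefore bounded by $\varpi(t/L^2)$ times $L^C\delta^2$, $CL^{7/5-2}\delta$ and $CL^{-19/200}\delta$, respectively.
\end{proof}

\section{Nonlinear Stability Analysis}\label{S:proof}

We fix $L$ so large that Proposition~\ref{P:RG} and Lemma~\ref{L:layer} apply and $L^{1/100}\geq2C_1$. Constants may now depend on $L$, but they do not depend on $\delta_*$.

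\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\delta_*$ be small and put $\eps_*=\delta_*$. We may assume that $s_0\le c_L\delta_0$, because otherwise $\eps/\sigma$ is bounded and the claim is empty for large $C$. Set
\[
\ell_n=L^n,\qquad \delta_n=\delta_0\ell_n^{-9/100},\qquad s_n=s_0C_1^n\ell_n^{-1/10},
\]
and let $n_*$ be the largest $n$ with $\ell_n\le N$. Then $\delta_n/s_n\geq2^n\delta_0/s_0$. Starting from $V_0$ and $\Lambda_0=\Lambda$, Proposition~\ref{P:RG} produces $(\delta_n,s_n)$-forces $V_n$ at the scales $\ell_n$, for $n\le n_*$, together with operators $\Lambda_n$, $\Gamma_n$ and $K_n$. The coefficients $b_1,b_2$ in step $n$ are $O(\delta_n)$. Hence $\Lambda_n=a_1\Lambda+a_2\partial_y^2$ with $|a_1-1|+|a_2|\le C\delta_0$, and all $\Lambda_n$ are admissible.

Let $\mathcal G$ be the event that $\sigma|Z|\le\delta_*\eps$ on $\TT_N\times[-t_*,t_*]$ and that~\eqref{e:good} holds in every step. By~\eqref{e:Zbound} and summation over $n$,
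\begin{equation}\label{e:G}
\PP(\mathcal G^c)\le CNt_*\exp\left(-c\,\delta_*^2\eps^2/\sigma^2\right).
\end{equation}
The rest of the argument is deterministic and takes place on $\mathcal G$.

Let $\gamma_0$ be the phase~\eqref{e:defgamma}, and put $\gamma_{n+1}=K_n\gamma_n$ and $U_n=(\partial_t-\Lambda_n)\gamma_n$. Let $\tau\le t_*$ be any time up to which the solution exists and $[\gamma_n]_{\ell_n}\le c_0$ for all $n\le n_*$. Such positive times exist, because $\|v_0\|_{C^{70}}\le\delta_*\eps$. Proposition~\ref{P:bottom} and Lemma~\ref{L:layer} give, by induction upwards in $n$,
\begin{equation}\label{e:Un}
U_n=V_n(\gamma_n)+f_n,\qquad \out{f_n}_{\ell_n}\le\delta_n\varpi(t/\ell_n^2),\qquad \out{U_n}_{\ell_n}\le2\delta_n,
\end{equation}
for $t\le\tau$.

At the top scale we have $N<L\ell_{n_*}$. Duhamel's formula and~\eqref{e:gap} bound the spatial derivatives of $\gamma_{n_*}$ and, if $n_*\geq1$, of $\partial_t\gamma_{n_*}$. The equation then bounds the remaining time derivatives. We obtain $[\gamma_{n_*}]_{\ell_{n_*}}\le C\delta_{n_*}$. Since $\gamma_n=\gamma_{n+1}+\Gamma_nU_n$, the bounds~\eqref{e:kernels} give
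\[
\sup_{t\le\tau}[\gamma_n]_{\ell_n}\le L^{-2/5}\sup_{t\le\tau}[\gamma_{n+1}]_{\ell_{n+1}}+C\delta_n .
\]
Induction downwards in $n$ yields
\begin{equation}\label{e:gamman}
[\gamma_n]_{\ell_n}\le C\delta_n,\qquad t\le\tau,\quad n\le n_* .
\end{equation}
For small $\delta_*$ this is less than $c_0/2$. Moreover, $\|v\|_{C^2}\le C\delta_*\eps$ by Proposition~\ref{P:bottom}, so that the solution cannot blow up at time $\tau$. By continuity we may take $\tau=t_*$. This proves~\eqref{e:main1}.

Finally, $|\Gamma_nU_n|\le C\eps\delta_n\ell_n^{3/5}\le C\eps\ell_n^{51/100}$, and therefore
\begin{equation}\label{e:small}
|\gamma_0-\gamma_k|\le C\eps\ell_k^{51/100},\qquad k\le n_*.
\end{equation}
By~\eqref{e:gamman}, the oscillation of $\gamma_k$ over distances of order $\ell_k$ obeys the same bound. By periodicity we may assume that $|y-y'|\le N$. Choosing $\ell_k$ comparable to $1+|y-y'|+|t-t'|^{1/2}$ gives~\eqref{e:main2}.
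\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sharp}]
Let $N_0$ be an integer larger than the diameter of the support of $\rho*\rho$. Test the real part of~\eqref{e:LLE} against $\rho(\cdot-jN_0)$, for $0\le j<\lfloor N/N_0\rfloor$, and integrate over $[i,i+1]$, for $0\le i<\lfloor t_*\rfloor$. If $|\psi|\le M$, then all terms other than the noise are bounded by a constant depending on $M$. Hence all the variables
\[
\sigma\big\langle\Re W(i+1)-\Re W(i),\ (\rho*\rho)(\cdot-jN_0)\big\rangle
\]
are bounded by such a constant. They are independent centered Gaussians with variance $\sigma^2\|\rho*\rho\|_{L^2}^2>0$. Each of them violates the bound with probability at least $\re^{-C/\sigma^2}$, and there are at least $Nt_*/(4N_0)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:EW}]
We first construct $B_0$. Let $\mathcal K=\Pi(\rho*\cdot)$. The operator $\mathcal K\mathcal K^*$ commutes with integer translations and involves only frequencies in $(-1,1)$. It is therefore a Fourier multiplier. Its symbol $\mathsf n$ is smooth, even, nonnegative and compactly supported, and $\mathsf n(0)=\varsigma^2$ by~\eqref{e:varsigma}. On $\TT_N$ the operator $\mathcal K$ has finite rank, so its polar decomposition can be written as $\mathcal K=\Op(\sqrt{\mathsf n})\,\mathcal U$ with $\mathcal U\mathcal U^*=1$. We set $B_0=\mathcal UB$.

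Fix a small $\delta_*$, and take $t_*=t$ and $\eps=A\sigma\sqrt{\log N}$. The hypotheses imply that $t,N\to\infty$ and $\eps\to0$. If $A=A(\delta_*)$ is large, then the preceding construction applies and $\PP(\mathcal G)\to1$ by~\eqref{e:G}. Choose $k$ with $\ell_k\le t^{12/25}<\ell_{k+1}$.

\medskip\noindent\emph{Step 1: Reduction to the force at zero phase.}
On $\mathcal G$, (F1) and~\eqref{e:gamman} give $|V_k(\gamma_k)-V_k(0)|\le C\eps\delta_k^2\ell_k^{-7/5}$ on $[0,t]$. We insert this and~\eqref{e:Un} into Duhamel's formula for $\gamma_k$, and use~\eqref{e:small}. This gives
\[
\gamma(y,t)=\langle H,V_k(0)\rangle+O\big(\eps\ell_k^{51/100}+\eps\,t\,\ell_k^{-158/100}\big).
\]
Here $H(y',t')$ is $1_{0<t'<t}$ times the periodic kernel of $\re^{(t-t')\Lambda_k}$ at $y-y'$, and the inner product is that of $L^2(\TT_N\times\R)$. The error is $O(\eps t^{49/200})$, which is $o(\sigma t^{1/4})$ by the assumption on $t/(\log N)^{100}$. Since $t\le N^2$, we have $\|H\|_{L^2}\le Ct^{1/4}$.

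\medskip\noindent\emph{Step 2: The nonlinear contributions.}
Let $V_j^\flat$, $\Psi_j$ and $b_{2,j}$ belong to the $j$-th renormalization step. Set $c_j=(1-b_{2,j})^{-1}$ and $E_j=V_j^\flat(\Psi_j(0))-V_j(0)$. On $\mathcal G$ we have $V_{j+1}(0)=c_jK_j(V_j(0)+E_j)$ on $[-t,t]$. The total time delay of the kernels $K_j$ with $j<k$ is at most $4\ell_k^2\ll t$. Iterating, and using Proposition~\ref{P:bottom}(2), we find on $\mathcal G$
\begin{equation}\label{e:sum}
\langle H,V_k(0)\rangle=\sigma\big\langle H,P_0(1+\Lambda)(1+\partial_t)^{-1}\mathcal K\dot B\big\rangle+\sum_{j=-1}^{k-1}\langle H,P_jE_j\rangle ,
\end{equation}
where $P_j=\prod_{i=j}^{k-1}c_iK_i$ for $j\geq0$ and $P_{-1}=P_0$. The terms on the right are defined on the whole probability space, and we estimate their moments there.

The space-time symbol of $K_i$ has modulus at most $1$, because $\chi'\geq0$ and $\Lambda_i\le0$. Also $\prod_ic_i=1+O(\delta_*)$. So the operators $P_j$ are uniformly bounded on $L^2$. For $j\geq0$, both bounds in (F2), together with (F1) and Step 1 of the proof of Proposition~\ref{P:RG}, give
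\[
|E_j|\le C\eps\delta_j^2\ell_j^{-7/5},\qquad |\Delta_hE_j(z)|\le C\eps\delta_js_j\ell_j^{-7/5}|h|_{\ell_j,z}.
\]
The $L^2(\TT_N\times\R)$-norm of $z\mapsto|h|_{\ell_j,z}$ equals $C\ell_j^{3/2}\|h\|_{L^2}$, and $\eps s_j\ell_j^{1/10}=C_0C_1^j\sigma$. By~\eqref{e:conc}, the standard deviation of $\langle H,P_jE_j\rangle$ is therefore at most $C\delta_jC_1^j\sigma t^{1/4}$. For $j=-1$ it is at most $C\eps\sigma t^{1/4}$. By the choice of $L$, the sum of these bounds is $O(\delta_*\sigma t^{1/4})$.

By (F4), $\EE E_j$ is independent of time, $1$-periodic and odd in $y$. The operator $\int_0^t\re^{t'\Lambda_k}\de t'$ multiplies its $m$-th Fourier coefficient by $O(m^{-2})$, and there is no coefficient with $m=0$. Hence $|\EE\langle H,P_jE_j\rangle|\le C\sup|E_j|$. These means add up to $O(\eps)=o(\sigma t^{1/4})$.

\medskip\noindent\emph{Step 3: The linear contribution.}
The first term in~\eqref{e:sum} equals $\sigma\langle H,\mathsf M\dot B_0\rangle$, where
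\[
\mathsf M=P_0(1+\Lambda)(1+\partial_t)^{-1}\Op(\sqrt{\mathsf n})
\]
is a space-time Fourier multiplier. Its symbol at the frequency $(\xi,\nu)$ is uniformly bounded, and equals $\varsigma+O(\delta_*+\ell_k|\xi|+\ell_k^2|\nu|)$. The Fourier transform of $H$ is bounded by $C\min\{t,(\xi^2+|\nu|)^{-1}\}$. So the frequencies with $|\xi|+|\nu|^{1/2}\geq Rt^{-1/2}$ contribute at most $Ct^{1/2}/R$ to $\|H\|_{L^2}^2$. Since $\ell_k\ll t^{1/2}$, it follows that
\[
\|\mathsf M^*H-\varsigma H\|_{L^2}\le(C\delta_*+o(1))\,t^{1/4}.
\]
Let $H_0$ be defined like $H$, with $d\partial_y^2$ in place of $\Lambda_k$. The symbol of $\Lambda_k$ is $-d\xi^2(1+O(\delta_*+\min\{1,\xi^2\}))$, so Plancherel's identity gives the same bound for $\|H-H_0\|_{L^2}$. Finally, $\gamma_{\rm EW}(y,t)=\varsigma\langle H_0,\dot B_0\rangle$.

By the three steps and Chebyshev's inequality,
\[
\limsup\ \sup_y\PP\left(|\gamma(y,t)-\sigma\gamma_{\rm EW}(y,t)|>r\sigma t^{1/4}\right)\le C\delta_*^2/r^2 .
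\]
Neither $\gamma$ nor $\gamma_{\rm EW}$ depends on $\delta_*$, and we let $\delta_*\to0$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{P:lin}}\label{app}

\emph{Damping.} In the variable $x=y-\gamma(y,t)$ and in complex notation, the equation $w_t=(\cA_*+\cQ(\gamma))w$ reads
\[
w_t=-\ri\beta w_{xx}-(1+\ri\alpha)w+2\ri|p|^2w+\ri p^2\bar w+\mathcal R(t)w .
\]
Here $p$ is $\phi$ expressed in the new variable, $p_t$ is bounded, and $\mathcal R(t)$ is bounded from $L^2$ to $H^{66}$. This equation is well posed in $H^k$ for $k\le65$, and the Sobolev norms in $x$ and in $y$ are equivalent. Following~\cite{HJPR1,Zum}, set
\[
E(w)=\frac12\|\partial_x^kw\|_{L^2}^2+\Re\int\frac{p^2}{2\beta}\,(\partial_x^{k-1}\bar w)^2\,\de x+C_k\|w\|_{L^2}^2 ,
\]
where $C_k$ is so large that $E$ is equivalent to $\|w\|_{H^k}^2$. Up to errors $O(\|w\|_{H^k}\|w\|_{H^{k-1}})$, the time derivative of the first term is $-\|\partial_x^kw\|_{L^2}^2+\Re\int\ri p^2(\partial_x^k\bar w)^2$, and that of the second is $-\Re\int\ri p^2(\partial_x^k\bar w)^2$. By interpolation,
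\begin{equation}\label{e:damp}
\frac{\de}{\de t}E(w)\le-cE(w)+C\|w\|_{L^2}^2,\qquad 2\le k\le65 .
\end{equation}

\medskip\noindent\emph{Decay for $\gamma=0$.} The Bloch operators of $\cA_*$ have the same spectra as those of $\cA$, except that $\lambda(\xi)$ is replaced by $\lambda(\xi)-\chi_0(\xi)$. By Definition~\ref{D:stab}, the closed right half-plane lies in the resolvent set of $\cA_*$. Let $(\nu-\cA_*)w=G$ with $\Re\nu\geq0$. We apply the computation leading to~\eqref{e:damp}, with $k=2$ and a source term, to the real and imaginary parts of the $\mathbb C^2$-valued function $\re^{\nu t}w$. It gives
\[
\|w\|_{H^2}\le C(\|w\|_{L^2}+\|G\|_{H^2}).
\]
Since also $|\nu|\,\|w\|_{L^2}\le C\|w\|_{H^2}+\|G\|_{L^2}$, the resolvent is bounded on $H^2$ for large $|\nu|$, and hence on the whole closed right half-plane. By the Gearhart-Pr\"uss theorem~\cite{EN}, $\re^{t\cA_*}$ decays exponentially on $H^2(\R)$.

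\medskip\noindent\emph{Decay for small $\gamma$.} Duhamel's formula gives
\[
\|w(t)\|_{H^2}\le C\re^{-c(t-t')}\|w(t')\|_{H^2}+C\eps_1\int_{t'}^t\re^{-c(t-t'')}\|w(t'')\|_{H^4}\,\de t''.
\]
We combine this with~\eqref{e:damp} for $k=4$. For small $\eps_1$ the integral can be absorbed, and $\mathcal S(t,t')$ decays exponentially on $H^4$. By~\eqref{e:damp} it then does so on $H^k$ for $4\le k\le65$.

\medskip\noindent\emph{Weights.} Let $\mathcal L=\cA_*+\cQ(\gamma)$, and let $\mathrm{ad}$ denote the commutator with multiplication by $y$. The operator $\mathrm{ad}\,\mathcal L$ has order one, and $\mathrm{ad}^j\mathcal L$ has order at most zero for $j\geq2$. We have
\[
\mathrm{ad}\,\mathcal S(t,t')=\int_{t'}^t\mathcal S(t,t'')\,\big(\mathrm{ad}\,\mathcal L(t'')\big)\,\mathcal S(t'',t')\,\de t''.
\]
By induction, $\mathrm{ad}^j\mathcal S(t,t')$ maps $H^{k+j}$ to $H^k$ with exponentially decaying norm, for $j\le5$ and $4\le k\le65-j$. Now
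\[
\mathcal S\,(y-y_0)^j=\sum_{i=0}^j(-1)^i\binom ji(y-y_0)^{j-i}\,\mathrm{ad}^i\mathcal S .
\]
Each lost power of $y-y_0$ costs one derivative, which is exactly what the definition of $\cY^{k,r}_{y_0}$ allows. This proves the bound for compactly supported functions, and these are dense in $\cY^{k,r}_{y_0}$. \qed

\end{document}
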